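\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\rem}{\medskip \noindent \textbf{Remark: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Actions with one small generator]{Rigidity of actions of abelian-by-cyclic groups with one small generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-singular integer matrix with no eigenvalue on the unit circle, and let $\Gamma_A=\langle a,b_1,\dots,b_n\rangle$ be its abelian-by-cyclic group. We prove that a $C^1$ action of $\Gamma_A$ on a compact manifold has abelian image whenever the single generator $a$ acts close enough to the identity. The $b_i$ may act far from the identity: the required closeness depends only on a bound for their derivatives and those of their inverses, and this bound is arbitrary. The result follows from a theorem on bi-Lipschitz actions in which no generator is assumed close to the identity. Examples show that the dependence on the bound cannot be removed.
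\end{abstract}

\maketitle

\section{introduction}

A $C^1$ diffeomorphism near the identity looks, on a small scale, like a translation, so that displacements nearly add under composition. This observation underlies Thurston's stability theorem \cite{thurston} and Bonatti's work on commuting diffeomorphisms \cite{bonatti}. McCarthy \cite{mcc} applied it to the groups
$$\Gamma_A = \langle a, b_1, \dots, b_n \ | \ b_ib_j=b_jb_i, \ ab_ia^{-1} =\prod_j b_j^{A_{ij}} \rangle, $$
where $A$ is a non-singular $n\times n$ integer matrix. She proved that if $A$ has no eigenvalue of modulus one, then every $C^1$ action of $\Gamma_A$ on a compact manifold in which \emph{all} the generators are close to the identity kills the $b_i$. Bonatti, Kim, Koberda and Triestino \cite{bkkt} extended this to cyclic extensions of arbitrary finitely generated groups with hyperbolic action on first cohomology. They too require every generator to be $C^1$ close to the identity.

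In dimension one no such requirement is needed. Bonatti, Monteverde, Navas and Rivas \cite{bmnr} showed, for the same matrices, that a non-abelian $C^1$ action on the interval without interior global fixed points is conjugate to an affine action, and that the derivative of $a$ at its interior fixed point is the affine one. In higher dimensions there are results for surfaces \cite{gl, agrx} and for particular actions on spheres and tori \cite{asaoka, wx}.

Here we remove the smallness of the $b_i$ on every compact manifold. We also dispense with differentiability, and with the assumption that $a$ moves points only slightly.

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d\geq 1$, possibly with boundary. For a homeomorphism $h$ of $M$, let $\Lip(h)$ be its Lipschitz constant and let
$$\Delta(h)=\max_{x\in M}\dist(h(x),x)$$
be its displacement. We call $h$ \textit{$K$-bi-Lipschitz} if $\Lip(h)\leq K$ and $\Lip(h^{-1})\leq K$. An action $\rho:\Gamma_A\to \mathrm{Homeo}(M)$ is \textit{$(K,k)$-bounded} if each of the maps
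$$\rho(b_1),\dots,\rho(b_n),\qquad \rho(a),\rho(a^2),\dots,\rho(a^k)$$
is $K$-bi-Lipschitz. We write $B$ for the normal subgroup of $\Gamma_A$ generated by the $b_i$. It is an infinite abelian group. Our main result is the following.

\begin{theorem}
\label{thm.main}
Suppose that $A$ has no eigenvalue of modulus one. For every $K\geq 1$ there exist $k\in\mathbb{N}$ and $\delta>0$, depending only on $A$, $M$ and $K$, such that every $(K,k)$-bounded action $\rho$ of $\Gamma_A$ on $M$ has the following properties.
\begin{enumerate}
\item For some $1\leq N\leq k$, the map $\rho(a^N)$ is central in $\rho(\Gamma_A)$, and $\rho(B)$ is a finite group whose order divides $\det(A^N-I)$. In particular, $\rho$ is not faithful.
\item If $\Delta(\rho(a))\leq\delta$, then one can take $N=1$, so that $\rho(\Gamma_A)$ is abelian.
\item If $\Delta(\rho(b_i))\leq\delta$ for all $i$, then $\rho(b_i)=id$ for all $i$.
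\end{enumerate}
\end{theorem}

The hypothesis on $a$ holds, for any $K\geq 2$, if $\rho(a)$ is $2^{1/k}$-bi-Lipschitz. In particular it holds when $\rho(a)$ is $C^1$ close to an isometry. Writing $d_{C^1}$ for a distance that induces the $C^1$ topology, we obtain:

\begin{Cor}
\label{cor.c1}
Suppose that $A$ has no eigenvalue of modulus one. For every $K\geq1$ there exists $\ep>0$ such that every $C^1$ action $\rho$ of $\Gamma_A$ on $M$ with
$$d_{C^1}(\rho(a),id)<\ep\quad\text{and}\quad \sup_{x\in M}\|D_x\rho(b_i^{\pm1})\|\leq K\ \text{ for all } i$$
has abelian image, and satisfies $\rho(b_i)^{\det(A-I)}=id$. If moreover $\Delta(\rho(b_i))<\ep$ for all $i$, then $\rho(b_i)=id$ for all $i$.
\end{Cor}

McCarthy's theorem is contained in the last assertion, with $K=2$. When $\det(A-I)=\pm1$, as for $A=[2]$ or $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the first assertion already gives $\rho(b_i)=id$. Theorem \ref{thm.main} also has a consequence for all bi-Lipschitz actions, with no quantitative hypothesis.

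\begin{Cor}
\label{cor.growth}
Suppose that $A$ has no eigenvalue of modulus one. There is a sequence $\omega(k)\to\infty$, depending only on $A$ and $M$, such that every action of $\Gamma_A$ on $M$ by bi-Lipschitz homeomorphisms with $\rho(B)$ infinite satisfies
$$\max_{|j|\leq k}\Lip(\rho(a^j))>\omega(k)\quad\text{for all large } k.$$
\end{Cor}

It is natural to ask whether the bound on the $\rho(b_i)$ can be dropped altogether. It cannot be dropped from either Theorem \ref{thm.main} or Corollary \ref{cor.c1}, and the condition on the eigenvalues is also necessary.

\begin{theorem}
\label{thm.sharp}
Let $A$ be any non-singular $n\times n$ integer matrix, and let $0<\ep\leq1$.
\begin{enumerate}
\item There is a faithful action of $\Gamma_A$ on $M$ in which $\rho(a)$ is $e^{\ep}$-bi-Lipschitz, each $\rho(b_i)$ is $(48n/\ep)$-bi-Lipschitz, and every generator has displacement at most $\ep$. There is also a faithful bi-Lipschitz action with $\Lip(\rho(a^j))\leq 2(1+|j|)^{1+\ep}$ for all $j\in\Z$.
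\item If $A$ has an eigenvalue of modulus one, there is an action on $M$ with $\rho(B)$ infinite in which every generator is $e^\ep$-bi-Lipschitz and has displacement at most $\ep$.
\item For every $m\geq1$, the group $\Gamma_{[2]}$ has a real analytic action on $\R/\Z\times S^2$ with non-abelian image, in which $\rho(a)$ is the rotation of the first factor by $1/(2m)$, and $\|D\rho(b_1^{\pm1})\|=O(m)$.
\end{enumerate}
\end{theorem}

\rem The proof of Theorem \ref{thm.main} uses, at one point, the Hilbert--Smith conjecture in dimension $d$. This is classical for $d\leq2$ \cite{mz}, is due to Pardon \cite{pardon} for $d=3$, and is proved for all $d$ in the recent preprint \cite{hs}. For $d\geq4$ our theorem and its corollaries rest on that preprint. The constants come from a compactness argument and are not effective. We also leave open whether, for $d\geq2$, a $C^1$ action with $\rho(a)$ near the identity must have $\rho(B)$ finite when no bound is placed on the $\rho(b_i)$. By Theorem \ref{thm.sharp}(1), this is false for bi-Lipschitz actions.

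\section{Preliminary Tools}

We need two results on transformation groups. The first goes back to Newman \cite{newman}; for this formulation see \cite{dress} and \cite[Chapter III, \S9]{bredon}.

\begin{theorem}[Newman]
\label{thm.newman}
Let $X$ be a connected topological manifold with a metric. There exists $\ep_X>0$ such that every non-trivial continuous action of a compact Lie group on $X$ has an orbit of diameter at least $\ep_X$.
\end{theorem}

\begin{theorem}[Hilbert--Smith conjecture, \cite{hs}]
\label{thm.hs}
A locally compact, second countable Hausdorff group that acts faithfully and jointly continuously on a connected, Hausdorff, second countable, finite-dimensional topological manifold without boundary is a Lie group.
\end{theorem}

Both will be applied only to a compact abelian group acting on $\R^d$. Our third tool is the sunflower lemma \cite{er}.

\begin{Lem}[Erd\H{o}s--Rado]
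\label{lem.sunflower}
Let $p\geq1$ and $q\geq2$. A family of more than $p!\,(q-1)^p$ sets, each with $p$ elements, contains $q$ distinct sets $I_1,\dots,I_q$ whose pairwise intersections are all equal.
\end{Lem}

Displacement obeys the following rules, which are immediate from the definition:
\begin{equation}
\label{eq.rules}
\begin{gathered}
\Delta(g^{-1})=\Delta(g),\qquad \Delta(gh)\leq\Delta(g)+\Delta(h),\\
\Delta(hgh^{-1})\leq \Lip(h)\,\Delta(g).
\end{gathered}
\end{equation}

The group $\Gamma_A$ is an ascending HNN extension of $\Z^n$. Hence $\Gamma_A=B\rtimes\langle a\rangle$, and we may identify $B$ with the additive group of row vectors
$$B=\bigcup_{j\geq0}\Z^nA^{-j}\subset\mathbb{Q}^n .$$
Under this identification $b_i$ is the basis vector $e_i$, and conjugation by $a$ is $v\mapsto vA$. The group $B$ is generated by the symmetric set
$$S=\{\pm e_iA^j \ : \ 1\leq i\leq n,\ j\in\Z\},$$
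whose elements we call \textit{letters}. The \textit{length} $|v|$ of $v\in B$ is the least number of letters, with repetitions allowed, whose sum is $v$.

For $A=[2]$ the letters are the numbers $\pm2^j$, and two copies of a letter can be traded for a single letter. Hyperbolicity provides a similar rule in general. The proof is the classical device of Graeffe, who separated the roots of a polynomial by raising them to a high power.

\begin{Lem}
\label{lem.carry}
If $A$ has no eigenvalue of modulus one, there is an integer $q\geq2$ such that $|qs|\leq q-1$ for every $s\in S$.
\end{Lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. For $T\subset\{1,\dots,n\}$ put $\lambda_T=\prod_{i\in T}\lambda_i$. Let $T_+=\{i:|\lambda_i|>1\}$ and let $u$ be its cardinality. Then $u\geq1$, because $|\det A|\geq1$, and $|\lambda_T|<|\lambda_{T_+}|$ for every $T\neq T_+$.

The characteristic polynomial of $A^m$ is $\sum_{l=0}^n(-1)^lE_l\,x^{n-l}$, where $E_l$ is the sum of $\lambda_T^m$ over the sets $T$ with $l$ elements. The $E_l$ are integers. As $m\to\infty$, the ratio $|E_l|/|\lambda_{T_+}|^m$ tends to $1$ if $l=u$, and to $0$ otherwise. So we may fix $m$ with
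$$q:=|E_u|>\sum_{l\neq u}|E_l|\geq E_0=1 .$$
Multiplying the Cayley--Hamilton identity for $A^m$ by $A^{-m(n-u)}$ gives, for suitable signs,
$$qs=\sum_{l\neq u}\pm E_l\,sA^{m(u-l)}\qquad (s\in S).$$
Each $sA^{m(u-l)}$ is a letter, so the right side is a sum of at most $q-1$ letters.
\end{proof}

\section{Overview of Proof of Theorem \ref{thm.main}}

We outline the argument for $A=[2]$, writing $f=\rho(a)$ and $g=\rho(b_1)$. The essential case is part (3). The other parts reduce to it because, when $f^N$ has small displacement, so does the commutator $f^Ngf^{-N}g^{-1}$.

Suppose that part (3) fails along a sequence of actions. As in \cite{mcc}, we look at a point where the displacement of $g$ is largest. We magnify $M$ around that point until this displacement is about one. In the limit we find a non-trivial homeomorphism $G$ of $\R^d$ whose iterates $G^{2^j}$ have uniformly bounded Lipschitz constants and displacements, since they are limits of the conjugates $f^jgf^{-j}$. If $g$ were $C^1$ close to the identity, $G$ would be a translation and we would be done. For a general $K$ this is not so, and there is no substitute for the additivity of displacements. Moreover, if $v$ has $J$ non-zero binary digits, the evident Lipschitz bound for $G^v$ is exponential in $J$.

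To control $G^v$ we shorten $v$, one point at a time. Fix $x$ and let $y=G^v(x)$. Undoing $p$ of the $J$ digits produces about $J^p$ points at bounded distance from $y$, so two of them lie within about $J^{-p/d}$ of each other. This gives two disjoint groups of digits that have almost the same effect at $y$. We replace one group by a second copy of the other, and carry. The result has fewer digits, and it sends $x$ almost to $y$. Counting group elements against the dimension of the manifold is a familiar idea, see for instance \cite{hkr}. What matters here is that the count is made at the \emph{endpoint} $y$. The error is then never transported by a long word, and for $p=2d$ the successive errors are summable.

It follows that the iterates of $G$ are equicontinuous and have bounded displacement. Their closure is a compact group, which Theorems \ref{thm.hs} and \ref{thm.newman} force to be trivial. The Lipschitz case of the Hilbert--Smith conjecture \cite{rs} does not suffice for this step, as we have no Lipschitz bound on the elements of the closure.

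\section{Displacement by Long Words}

In this section $A$ has no eigenvalue of modulus one, and $q$ is given by Lemma \ref{lem.carry}. Let $L\geq1$. An action $(v,x)\mapsto v\cdot x$ of $B$ on a Euclidean space $\R^D$ is \textit{$L$-controlled} if every letter acts by an $L$-Lipschitz map that moves no point by more than $L$. In such an action,
\begin{equation}
\label{eq.words}
\|v\cdot x-v\cdot x'\|\leq L^{|v|}\|x-x'\|\quad\text{and}\quad \|v\cdot x-x\|\leq L|v| .
\end{equation}

\begin{Lem}
\label{lem.shorten}
For an $L$-controlled action of $B$ on $\R^D$ there are constants $C$ and $J_0$ with the following property. If $x\in\R^D$ and $|v|=J\geq J_0$, then there exists $v'\in B$ with
$$|v'|<J\quad\text{and}\quad\|v'\cdot x-v\cdot x\|\leq C/J^2 .$$
\end{Lem}

\begin{proof}
Put $p=2D$. Choose $c>0$ with $c^D\,p!\,q^p\,p^p\leq1$, and then $J_0\geq p$ with $cJ_0^2\geq1$. Write $v=s_1+\dots+s_J$ with $s_i\in S$, and let $y=v\cdot x$. For $I\subset\{1,\dots,J\}$ set
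$$s_I=\sum_{i\in I}s_i,\qquad y_I=(-s_I)\cdot y .$$

When $I$ has $p$ elements, \eqref{eq.words} shows that $y_I$ lies in the cube of side $2pL$ centered at $y$. Let $m=\lfloor cJ^2\rfloor$, so that $m\geq cJ^2/2$. Cut the cube into $m^D$ equal cubes, each of diameter
$$\tau=\frac{2pL\sqrt D}{m}\leq\frac{4pL\sqrt D}{cJ^2}.$$
The number of sets $I$ with $p$ elements is
$$\binom Jp\geq\frac{J^{2D}}{p^p}\geq (cJ^2)^D\,p!\,q^p>m^D\,p!\,(q-1)^p .$$
So one of the small cubes contains $y_I$ for more than $p!\,(q-1)^p$ of these sets. By Lemma \ref{lem.sunflower}, there are distinct sets $I_1,\dots,I_q$ among them whose pairwise intersections all equal one set $Z$. The sets $P_l=I_l\setminus Z$ are pairwise disjoint and have a common cardinality $p'\geq1$.

Define
$$r_l=s_{I_1}-s_{I_l}=s_{P_1}-s_{P_l},\qquad r=r_1+\dots+r_q,\qquad v'=v+r .$$
We have $r_l\cdot y=s_{I_1}\cdot y_{I_l}$ and $y=s_{I_1}\cdot y_{I_1}$. Since $\|y_{I_l}-y_{I_1}\|\leq\tau$, it follows from \eqref{eq.words} that $\|r_l\cdot y-y\|\leq L^p\tau$. Each partial sum $t_l=r_1+\dots+r_{l-1}$, with $t_1=0$, has length at most $2pq$. Therefore
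$$\|v'\cdot x-v\cdot x\|=\|r\cdot y-y\|\leq\sum_{l=1}^q\|t_l\cdot(r_l\cdot y)-t_l\cdot y\|\leq qL^{2pq+p}\,\tau .$$
This is at most $C/J^2$, with $C$ depending only on $D$, $L$ and $q$.

It remains to estimate the length of $v'$. As the $P_l$ are disjoint,
$$v'=\sum_{i\notin P_1\cup\dots\cup P_q}s_i\ +\ \sum_{i\in P_1}qs_i .$$
Lemma \ref{lem.carry} now gives $|v'|\leq (J-qp')+(q-1)p'<J$.
\end{proof}

Repeating this step, we can bound the length independently of $v$ and $x$.

\begin{Lem}
\label{lem.bounded}
Consider an $L$-controlled action of $B$ on $\R^D$. For every $\eta>0$ there exists $J$ such that, for all $v\in B$ and $x\in\R^D$, some $w\in B$ satisfies
$$|w|\leq J\quad\text{and}\quad\|w\cdot x-v\cdot x\|\leq\eta .$$
\end{Lem}

\begin{proof}
Choose $J\geq J_0$ with $\sum_{j>J}C/j^2\leq\eta$. Keeping $x$ fixed, apply Lemma \ref{lem.shorten} to $v$, then to $v'$, and so on, until the length is at most $J$. The lengths strictly decrease, so each $j>J$ contributes the error $C/j^2$ at most once.
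\end{proof}

\begin{Prop}
\label{prop.euclid}
Every $L$-controlled action of $B$ on $\R^d$ is trivial.
\end{Prop}

\begin{proof}
Lemma \ref{lem.bounded} with $\eta=1$, together with \eqref{eq.words}, gives a constant $R$ such that
\begin{equation}
\label{eq.R}
\|v\cdot x-x\|\leq R\quad\text{for all } v\in B,\ x\in\R^d .
\end{equation}
The diagonal action on $\R^d\times\R^d$ is $2L$-controlled. Given $\eta>0$, let $J$ be the number provided by Lemma \ref{lem.bounded} for this action. For any $v$, $x$ and $x'$, there is then a single $w$ with $|w|\leq J$ such that $w\cdot x$ and $w\cdot x'$ are within $\eta$ of $v\cdot x$ and $v\cdot x'$ respectively. Hence
$$\|v\cdot x-v\cdot x'\|\leq L^J\|x-x'\|+2\eta .$$
As $J$ depends only on $\eta$, the maps $x\mapsto v\cdot x$ form an equicontinuous family.

Let $\mathcal G$ be the closure of this family under locally uniform convergence. By \eqref{eq.R} and the Arzel\`a--Ascoli theorem, $\mathcal G$ is compact and metrizable. Composition and evaluation are continuous for this topology, so $\mathcal G$ is closed under composition. If $v_\nu$ converges to $h\in\mathcal G$, then any limit point of $-v_\nu$ is a two-sided inverse of $h$. Thus $\mathcal G$ is a group, and inversion is continuous because its graph is closed in $\mathcal G\times\mathcal G$.

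So $\mathcal G$ is a compact second countable group acting faithfully and jointly continuously on $\R^d$. By Theorem \ref{thm.hs} it is a Lie group. Its orbits have diameter at most $R$, by \eqref{eq.R}. After conjugation by a homothety they all have diameter less than $\ep_{\R^d}$, and Theorem \ref{thm.newman} shows that $\mathcal G$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We continue to assume that $A$ has no eigenvalue of modulus one, and begin with part (3).

\begin{Prop}
\label{prop.local}
For every $K\geq1$ there exist $k_1\in\mathbb N$ and $\delta_1>0$ such that every $(K,k_1)$-bounded action on $M$ with $\max_i\Delta(\rho(b_i))\leq\delta_1$ satisfies $\rho(b_i)=id$ for all $i$.
\end{Prop}

\begin{proof}
If $M$ has boundary, replace it by its double with the induced length metric. A homeomorphism of $M$ preserves the boundary, and extends by reflection to the double with the same Lipschitz constant and displacement. In either case we now have a compact metric space, still called $M$, in which each point has an open neighborhood bi-Lipschitz equivalent to an open subset of $\R^d$.

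Suppose the statement is false. Then for each $\nu\in\mathbb N$ there is a $(K,\nu)$-bounded action $\rho_\nu$ with
$$0<r_\nu:=\max_i\Delta(\rho_\nu(b_i))\leq1/\nu .$$
After passing to a subsequence, there are an index $i_0$ and points $x_\nu\to x_\infty$ such that $\rho_\nu(b_{i_0})$ moves $x_\nu$ by exactly $r_\nu$. Let $\varphi$ be a $C$-bi-Lipschitz homeomorphism from an open neighborhood $U$ of $x_\infty$ onto an open subset of $\R^d$. For large $\nu$ and $v\in B$, put
$$\varphi_\nu(x)=\frac{\varphi(x)-\varphi(x_\nu)}{r_\nu},\qquad \sigma_\nu(v)=\varphi_\nu\circ\rho_\nu(v)\circ\varphi_\nu^{-1},$$
wherever these make sense.

A letter $s=\pm e_iA^j$ is the element $a^jb_i^{\pm1}a^{-j}$. If $|j|\leq\nu$, then $\rho_\nu(s)$ is $K^3$-Lipschitz, and $\Delta(\rho_\nu(s))\leq Kr_\nu$ by \eqref{eq.rules}. So for each fixed $v\in B$ and all large $\nu$,
$$\Lip(\rho_\nu(v))\leq K^{3|v|},\qquad\Delta(\rho_\nu(v))\leq K|v|\,r_\nu .$$
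Fix also a ball in $\R^d$. For large $\nu$ it is contained in $\varphi_\nu(U)$, and its preimage lies within $O(r_\nu)$ of $x_\nu$, so that $\rho_\nu(v)$ maps the preimage into $U$. Thus $\sigma_\nu(v)$ is eventually defined on the ball, where it is $C^2K^{3|v|}$-Lipschitz and moves points by at most $CK|v|$.

The group $B$ is countable. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that for every $v\in B$ the maps $\sigma_\nu(v)$ converge locally uniformly to a map $\sigma(v):\R^d\to\R^d$. The identity $\sigma_\nu(v+w)=\sigma_\nu(v)\circ\sigma_\nu(w)$ holds on any given ball for large $\nu$, and passes to the limit. Since also $\sigma(0)=id$, the maps $\sigma(v)$ define an action of $B$ on $\R^d$. The bounds above, with $|v|=1$, show that this action is $C^2K^3$-controlled. However, $\sigma(e_{i_0})$ moves the origin by at least $1/C$. This contradicts Proposition \ref{prop.euclid}.
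\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $k_1$ and $\delta_1$ be the constants of Proposition \ref{prop.local} for the bound $K^4$, and set $\delta=\delta_1/(1+K)$. The $K$-Lipschitz maps $M\to M$ form a compact space under the uniform distance. Cover it by $N_0$ sets of diameter at most $\delta$, and let $k=\max\{k_1,N_0\}$.

Let $\rho$ be $(K,k)$-bounded, and write $f=\rho(a)$ and $g_i=\rho(b_i)$. Since $\rho$ is also $(K^4,k_1)$-bounded and $\delta\leq\delta_1$, part (3) follows from Proposition \ref{prop.local}.

Two of the maps $f^0,f^1,\dots,f^{N_0}$ belong to the same set of the cover, say $f^j$ and $f^{j+N}$ with $1\leq N\leq k$. Then
$$\Delta(f^N)=\max_{x\in M}\dist(f^{j+N}(x),f^j(x))\leq\delta .$$
Under the hypothesis of part (2), we take $N=1$ instead, and the same inequality holds.

The endomorphism $v\mapsto v(A^N-I)$ of $B$ commutes with $A$. Hence there is an action $\rho'$ of $\Gamma_A$ given by
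$$\rho'(a)=f,\qquad\rho'(v)=\rho\big(v(A^N-I)\big)\quad(v\in B).$$
Its generators $\rho'(b_i)=f^Ng_if^{-N}g_i^{-1}$ are $K^4$-bi-Lipschitz, so $\rho'$ is $(K^4,k_1)$-bounded. By \eqref{eq.rules},
$$\Delta(\rho'(b_i))\leq\Delta(f^N)+\Delta(g_if^{-N}g_i^{-1})\leq(1+K)\delta=\delta_1 .$$
Proposition \ref{prop.local} gives $\rho'(b_i)=id$. So $f^N$ commutes with every $g_i$, and is central in $\rho(\Gamma_A)$. If $N=1$, the generators of $\rho(\Gamma_A)$ all commute.

Finally, centrality means that $\rho(vA^N)=\rho(v)$ for all $v\in B$. Since $vA^{mN}\in\Z^n$ for large $m$, we have $\rho(B)=\rho(\Z^n)$, and this group is a quotient of $\Z^n/\Z^n(A^N-I)$. No eigenvalue of $A$ is a root of unity, so the latter group is finite, of order $|\det(A^N-I)|$. This proves parts (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.c1}]
We may assume $K\geq2$. Take $k$ and $\delta$ from Theorem \ref{thm.main}. For a $C^1$ diffeomorphism $h$ we have $\Lip(h)=\sup_x\|D_xh\|$. So there is $0<\ep\leq\delta$ such that every $f$ with $d_{C^1}(f,id)<\ep$ is $2^{1/k}$-bi-Lipschitz and has $\Delta(f)\leq\delta$. The actions in the statement are then $(K,k)$-bounded, and parts (2) and (3) of the theorem apply.
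\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.growth}]
For each integer $K\geq1$ let $k(K)$ be given by Theorem \ref{thm.main}. Increasing these numbers preserves the theorem, so we may assume that $k(K)$ is strictly increasing. Let $\omega(k)$ be the largest $K$ with $k(K)\leq k$, or $0$ if there is none. Then $\omega(k)\to\infty$. Given a bi-Lipschitz action, the $\rho(b_i)$ are $\omega(k)$-bi-Lipschitz for all large $k$. If the inequality fails for such a $k$, then $\rho$ is $(K,k(K))$-bounded with $K=\omega(k)$, and $\rho(B)$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thm.sharp}}

The first two examples are built on the interval, and carried to $M$ by the next lemma.

\begin{Lem}
\label{lem.collar}
For each $\eta>0$ there is an injective homomorphism $h\mapsto\hat h$ from $\mathrm{Homeo}_+([0,1])$ to $\mathrm{Homeo}(M)$ such that $\Lip(\hat h)\leq(1+\eta)\Lip(h)$ and $\Delta(\hat h)\leq\eta$.
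\end{Lem}

\begin{proof}
Let $\Sigma$ be a small geodesic sphere in the interior of $M$. For small $r\leq\eta$, the normal exponential map identifies $\Sigma\times(-r,2r)$ with an open subset of $M$, and changes the lengths of curves, relative to the product metric, by a factor of at most $\sqrt{1+\eta}$ in either direction. Define $\hat h(y,t)=(y,rh(t/r))$ on $\Sigma\times[0,r]$, and let $\hat h$ be the identity elsewhere. Then $\Delta(\hat h)\leq r$. Since $\Lip(h)\geq1$, the map $\hat h$ multiplies the length of any curve by at most $(1+\eta)\Lip(h)$.
\end{proof}

Now fix $0<\ep\leq1$. Divide $(0,1)$ into consecutive closed intervals $I_j$, $j\in\Z$, with lengths proportional to $e^{-\ep|j|/2}$. Let $f$ be the increasing homeomorphism of $[0,1]$ that maps each $I_j$ affinely onto $I_{j+1}$. It is $e^{\ep/2}$-bi-Lipschitz. Let $\phi^t$ be the flow of a non-zero smooth vector field supported in the interior of $I_0$. To a homomorphism $\chi:B\to\R$ we associate the maps
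$$\rho_\chi(a)=f,\qquad \rho_\chi(v)|_{I_j}=f^j\circ\phi^{\chi(vA^{-j})}\circ f^{-j}\quad(v\in B).$$
They satisfy $\rho_\chi(v+w)=\rho_\chi(v)\rho_\chi(w)$ and $f\rho_\chi(v)f^{-1}=\rho_\chi(vA)$, so they define an action of $\Gamma_A$ on $[0,1]$. For related constructions see \cite{bmnr}.

\begin{proof}[Proof of part (1)]
Take $\chi(v)=v\xi$, where the column vector $\xi\in\R^n$ has rationally independent entries. Then $\rho=\rho_\chi$ is faithful: an element outside $B$ moves $I_0$ to another $I_j$, and a non-zero element of $B$ acts non-trivially on $I_0$.

We conjugate $\rho$ by averaging Lebesgue measure over the group, following Deroin, Kleptsyn and Navas \cite{dkn} and Navas \cite{navas}. The only change is that $a$ and the $b_i$ receive different weights. Let $\theta:\Z\to[1,\infty)$ be an even function with
$$\theta(0)=1,\qquad\theta(i+j)\leq\theta(i)\theta(j),\qquad\Theta:=\sum_{j\in\Z}\theta(j)^{-1}<\infty .$$
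To each formal expression
$$w=a^{j_0}\beta_1a^{j_1}\cdots\beta_ma^{j_m},\qquad m\geq0,\quad j_l\in\Z,\quad\beta_l\in\{b_1^{\pm1},\dots,b_n^{\pm1}\},$$
assign the weight $c(w)=(4n\Theta)^{-m}\prod_l\theta(j_l)^{-1}$. The total weight is $\sum_m(2n)^m(4n\Theta)^{-m}\Theta^{m+1}=2\Theta$. Hence
$$\mu(E)=\sum_wc(w)\,\mathrm{Leb}\big(\rho(w)^{-1}E\big)$$
is a finite measure on $[0,1]$, without atoms and of full support.

Replacing $j_0$ by $j_0+j$ is an injective operation on expressions, and divides the weight by at most $\theta(j)$. Prefixing $a^0\beta$, where $\beta=b_i^{\pm1}$, is also injective, and divides the weight by $4n\Theta$. It follows that
$$\mu\big(\rho(a^j)^{-1}E\big)\leq\theta(j)\,\mu(E),\qquad\mu\big(\rho(\beta)^{-1}E\big)\leq4n\Theta\,\mu(E).$$
So after conjugation by the homeomorphism $x\mapsto\mu([0,x])/\mu([0,1])$, the map $\rho(a^j)$ is $\theta(j)$-bi-Lipschitz and each $\rho(b_i)$ is $4n\Theta$-bi-Lipschitz.

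Apply Lemma \ref{lem.collar} with $\eta=\ep/2$, noting that $1+\eta\leq e^{\ep/2}\leq 2$. The choice $\theta(j)=e^{\ep|j|/2}$ has $\Theta\leq1+4/\ep\leq6/\ep$, and yields the first action. The choice $\theta(j)=(1+|j|)^{1+\ep}$ yields the second.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $\xi\in\mathbb C^n$ satisfy $A\xi=\lambda\xi$ with $|\lambda|=1$ and $\mathrm{Re}\,\xi\neq0$. Put $\chi(v)=\mathrm{Re}(v\xi)$. Then $|\chi(e_iA^{-j})|\leq\|\xi\|$ for all $i$ and $j$. On each $I_j$, the map $\rho_\chi(b_i)$ is therefore an affine conjugate of some $\phi^t$ with $|t|\leq\|\xi\|$. If we scale $\xi$ to be small, $\rho_\chi(b_i)$ is $e^{\ep/2}$-bi-Lipschitz. Some $\chi(e_i)$ is non-zero, and the corresponding $\rho_\chi(b_i)$ has infinite order. Now apply Lemma \ref{lem.collar} with $\eta=\ep/2$.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $\gamma$ be a rotation of $S^2$ of order three, and let $R_t$ be the rotation through the angle $\pi t$ about an axis perpendicular to that of $\gamma$. Then $R_2=id$ and $R_{-1}\gamma R_1=\gamma^{-1}=\gamma^2$. On $\R/\Z\times S^2$ define
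$$f(x,y)=\Big(x+\frac1{2m},\,y\Big),\qquad g(x,y)=\big(x,\,R_{2mx}\,\gamma\,R_{-2mx}(y)\big).$$
These are real analytic diffeomorphisms, with $\|Dg^{\pm1}\|=O(m)$, and
$$fgf^{-1}(x,y)=\big(x,\,R_{2mx}\,R_{-1}\gamma R_1\,R_{-2mx}(y)\big)=g^2(x,y).$$
So $\rho(a)=f$, $\rho(b_1)=g$ defines an action of $\Gamma_{[2]}$. Its image is not abelian, because $g^2\neq g$.
\end{proof}

\end{document}
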